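\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}

\title{A short proof for Subgroup and Coset Intersection\\
in abelian-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Dong's theorem that Subgroup Intersection
and Coset Intersection are decidable in finitely generated abelian-by-cyclic
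groups. Both problems reduce to asking whether an orbit $Xa, X^2a, \ldots$ in a
$\Z[X, X^{-1}]$-module contains a given element $b$. We answer this by listing
the orbit until it meets $b$, repeats, leaves a fixed finitely generated abelian
group, or becomes larger than $b$ in a suitable seminorm. The proof relies only
on linear algebra over $\Z$, the closed form of linear recurrences, and exact
arithmetic with algebraic numbers. It needs no Gr\"obner bases, heights or
classification of ideals, and it does not use Noskov's Lemma.
\end{abstract}

\section{Introduction}

\paragraph*{Intersection problems in groups}
Let $G$ be a group with neutral element $e$, and let $H$ and $K$ be subgroups,
each specified by finitely many generators. Two basic algorithmic questions
concern the way in which $H$ and $K$ meet.
\begin{enumerate}[(i)]
\item \textit{(Subgroup Intersection)} Is $H \cap K = \{e\}$?
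\item \textit{(Coset Intersection)} Given also $g_1, g_2 \in G$, is
$g_1 H \cap g_2 K = \emptyset$?
\end{enumerate}
The two cosets meet exactly when $g = g_1^{-1} g_2$ lies in $HK$, so we treat
(ii) as the question whether a given element $g$ belongs to $HK$.
In free groups, both problems are solved by Stallings foldings (see~\cite{KM}).
In a direct product of two free groups of rank two, even membership in a finitely
generated subgroup is undecidable~\cite{Mik}.

\paragraph*{Metabelian and abelian-by-cyclic groups}
In finitely generated metabelian groups, subgroup membership was solved by
Romanovskii~\cite{Rom}. Intersections are harder to handle, since they need not
be finitely generated. Baumslag, Miller and Ostheimer~\cite{BMO} decided Subgroup
Intersection in free metabelian groups. For the lamplighter groups and the
Baumslag--Solitar groups $\mathsf{BS}(1,p)$, Coset Intersection follows from the
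decidability of rational subset membership~\cite{LSZ,CCZ}.

The last two families are abelian-by-cyclic, and Dong~\cite{Dong23} showed that
both problems are decidable throughout this class. That proof takes the
algorithms of Baumslag, Cannonito and Miller~\cite{BCM} for modules as given, and
reduces both problems to finding an element $X^z - f$ in an ideal of
$\Z[X, X^{-1}]$. It then distinguishes five cases according to the greatest
common divisor of the ideal, using Szekeres' description of the ideals of
$\Z[X]$~\cite{Sze}, heights of algebraic numbers, derivatives, and roots of
unity. The question about ideals had been settled before by Noskov~\cite{Nos},
with more involved commutative algebra. A later paper of Dong~\cite{Dong24}
returns to Coset Intersection, and obtains the decidability of the equation
$X^z a = b$ in modules as a corollary of Noskov's Lemma.

In this paper we replace the analysis of ideals by a single loop that follows an
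orbit. The main observation is that an orbit cannot return to a suitable finitely
generated abelian group once it has left. An orbit that never leaves moves in a
lattice, where boundedness means finiteness. Hence only the ordinary absolute
value is needed, and roots of unity never have to be recognized. The module
algorithms that we use are also proved here, from one short lemma.

Several ingredients are not new. The description of subgroups goes back
to~\cite{Rom}, and the plan of passing to a power of $X$ and working modulo the
abelian parts of $H$ and $K$ is that of~\cite{Dong23}. The conclusions of
Lemmas~\ref{lem:sat} and~\ref{lem:sum} are classical~\cite{BCM}. Our proof of
Lemma~\ref{lem:sat} is close to the use of Hermite normal forms by Jing, Yuan and
Gao~\cite{JYG}, and to the procedure by which Silver and Williams~\cite{SW} write
a module as an infinite amalgam of finitely generated abelian groups.
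Lemma~\ref{lem:return} can be read as a normal form property of that amalgam.
Finally, bounding an exponent through eigenvalues is familiar from the Orbit
Problem for rational matrices, solved by Kannan and Lipton~\cite{KL}; see
also~\cite{FOOPW} on certificates of non-reachability. None of these results is
assumed below.

\section{Preliminaries}

\paragraph*{Standard facts}
We use the following textbook facts.
\begin{enumerate}[(F1)]
\item Sums, intersections, kernels, quotients and membership are computable for
finitely generated abelian groups, by Hermite and Smith normal
forms~\cite[Section~2.4]{Coh}.
\item One can find the complex roots of a rational polynomial with their
multiplicities, do exact arithmetic with algebraic numbers, and compare their
absolute values~\cite{BPR,Coh}.
\item Let $\mu \in \C[X]$ be monic of degree $n$, with $\mu(0) \neq 0$. List as
$(\lambda_1, k_1), \ldots, (\lambda_n, k_n)$ the pairs $(\lambda, k)$ where
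$\lambda$ is a root of $\mu$ and $k \geq 0$ is an integer smaller than its
multiplicity. Then the sequences $(j^{k_i} \lambda_i^j)_{j \geq 0}$, with
$0^0 = 1$, form a basis of the solutions of the linear recurrence with
characteristic polynomial $\mu$~\cite[Theorem~4.1.1]{Sta}.
\end{enumerate}

\paragraph*{Laurent polynomials and windows}
Write $R = \Z[X^{\pm}]$ for the ring $\Z[X, X^{-1}]$. Modules are over $R$ unless
another ring is named. For $L \geq 0$, the \emph{window} $W_L \subseteq R^D$ is
the group of vectors that involve only the monomials $X^{-L}, \ldots, X^L$. It is
free abelian of finite rank. Every finitely generated sub\emph{group} of $R^D$
lies in a window, so (F1) applies to such subgroups. The next lemma gives access
to sub\emph{modules}.

\begin{lem}\label{lem:sat}
Given an $R$-linear map $\rho \colon R^k \to R^D$ and a window $W = W_L$
containing $\rho(\Z^k)$, one can compute finite generating sets for the group
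$\rho(R^k) \cap W$ and for the module $\ker \rho$.
\end{lem}
\begin{proof}
Let $P = \rho^{-1}(W)$. For a subgroup $S \subseteq P$, put
$S^+ = (X^{-1} S + S + X S) \cap P$. Compute the increasing chain of finitely
generated groups $S_0 = \Z^k$, $S_{i+1} = S_i^+$, until
$\rho(S_{i+1}) = \rho(S_i)$. This happens because $W$ has no infinite ascending
chain of subgroups. Let $T$ be the module generated by $S_{i+1} \cap \ker \rho$,
and let $S = S_i + T$. Then $S_{i+1} \subseteq S$. Since $T$ is a module
contained in $P$, we get $S^+ = S_{i+1} + T = S$.

We claim that $S = P$. As $\Z^k \subseteq S$, any $x \in P$ can be written as
$x = \sum_{j=-m}^{n} X^j s_j$ with $s_j \in S$ and $m, n \geq 0$. Take $m + n$
minimal, and suppose $n > 0$. The monomial $X^{L+n}$ occurs neither in $\rho(x)$
nor in $\rho(X^j s_j)$ for $j < n$, so $X^L$ does not occur in $\rho(s_n)$. Thus
$X s_n \in P$, and so $X s_n \in S^+ = S$. Replacing $s_{n-1}$ by
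$s_{n-1} + X s_n$ shortens the sum, a contradiction. Hence $n = 0$, and
symmetrically $m = 0$, which proves the claim.

It follows that $\rho(R^k) \cap W = \rho(S) = \rho(S_i)$ and
$\ker \rho = (S_i \cap \ker \rho) + T = T$.
\end{proof}

\paragraph*{Finitely presented modules}
A finitely presented module is given as $R^D / N$, by a finite list of generators
of $N$. Its elements are given by representatives in $R^D$.

\begin{lem}\label{lem:sum}
Let $U, U' \subseteq R^D/N$, each given by finitely many generators, either as a
group or as a module. One can decide whether a given element lies in $U + U'$,
and whether $U \cap U' = \{0\}$.
\end{lem}
\begin{proof}
The preimages of $U$, $U'$ and $U + U'$ in $R^D$ all have the form $C + N'$, with
$C$ a finitely generated group and $N'$ a finitely generated module. For any
window $W$ containing $C$ and the generators of $N'$, Lemma~\ref{lem:sat}
computes $(C + N') \cap W = C + (N' \cap W)$. Taking $W$ large enough decides
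membership. In particular, equality in $R^D/N$ is decidable.

It now suffices to find generators of $U \cap U'$. If, say, $U$ is the image of a
finitely generated group $C \subseteq R^D$, we intersect $C$ with the preimage of
$U'$ inside a large window. If both are modules, their preimages are the images
of linear maps $\rho$ and $\rho'$. These intersect in
$\{\rho(x) \mid \rho(x) - \rho'(x') = 0 \text{ for some } x'\}$, for which the
kernel computation of Lemma~\ref{lem:sat} provides generators.
\end{proof}

We may replace the variable $X$ by $Y = X^d$ for any $d \geq 1$. Indeed, $R^D$ is
free of rank $dD$ over $\Z[Y^{\pm}]$. If $p \geq 1$ divides $d$, then a
$\Z[X^{\pm p}]$-module with generators $c_i$ is generated over $\Z[Y^{\pm}]$ by
the $X^{pj} c_i$ with $0 \leq j < d/p$. The case $p = 1$ turns $R^D/N$ into a
finitely presented $\Z[Y^{\pm}]$-module.

\paragraph*{Abelian-by-cyclic groups}
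A group is \emph{abelian-by-cyclic} if it is an extension of an abelian group by
$\Z$. The finitely generated ones are the groups $\mA \rtimes \Z$ with $\mA$ a
finitely presented module (see~\cite{Bol}), where
\[
(a, z)(a', z') = (a + X^z a', z + z').
\]
Such a group is given by a presentation $\mA = R^D/N$. The input format
of~\cite{Dong23} also allows $\mA$ to be a submodule of $R^D/N$. This makes no
difference, as enlarging the ambient group changes neither problem.

We write $\pi(a, z) = z$ and identify $\mA$ with $\ker \pi$, using additive
notation inside $\mA$. Note that $x a x^{-1} = X^{\pi(x)} a$ for $a \in \mA$ and
$x \in \mA \rtimes \Z$.

\section{Main result and overview}

\begin{theorem}[Dong~\cite{Dong23}]\label{thm:main}
There is an algorithm that solves Subgroup Intersection and Coset Intersection in
every finitely generated abelian-by-cyclic group, the group being part of the
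input.
\end{theorem}

The proof passes through one auxiliary problem.

\begin{defn}
\emph{Module Orbit} is the problem of deciding, for a finitely presented module
$\mB$ and a pair $(a, b)$ of its elements, whether $X^z a = b$ for some integer
$z \geq 1$.
\end{defn}

Section~\ref{sec:red} reduces both intersection problems to Module Orbit
(Proposition~\ref{prop:red}), and Section~\ref{sec:orbit} decides Module Orbit
(Proposition~\ref{prop:orbit}). Theorem~\ref{thm:main} is the combination of
these two statements.

\section{Reduction to Module Orbit}\label{sec:red}

Let $H, K \leq \mA \rtimes \Z$ be the given subgroups, and let $g$ be the element
to be tested for membership in $HK$. Put $H_0 = H \cap \mA$ and
$K_0 = K \cap \mA$. Let $p, q, d \geq 0$ be the generators of $\pi(H)$, $\pi(K)$
and $\pi(H) \cap \pi(K)$. By the Euclidean algorithm, find $u \in H$ and
$v \in K$ with $\pi(u) = p$ and $\pi(v) = q$. We take $u = e$ if $p = 0$, and
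$v = e$ if $q = 0$.

\begin{lem}\label{lem:struct}
One can compute finitely many generators of $H_0$ as a $\Z[X^{\pm p}]$-module
(that is, as a group if $p = 0$). The same holds for $K_0$ and $q$.
\end{lem}
\begin{proof}
Write each generator of $H$ as $c_i u^{n_i}$ with $c_i \in \mA$, and let $U$ be
the group generated by all the conjugates $u^j c_i u^{-j} = X^{pj} c_i$,
$j \in \Z$. Then $U\gen{u}$ is a subgroup of $H$ containing its generators, so it
equals $H$. As $\gen{u} \cap \mA$ is trivial, $H_0 = U$.
\end{proof}

If $\pi(g) \notin p\Z + q\Z$, then $g \notin HK$. Otherwise
$\pi(g) = ip + jq$ for some $i, j \in \Z$, and we replace $g$ by
$u^{-i} g v^{-j}$. This does not affect membership in $HK$, so from now on
$g \in \mA$. Choose $s \in \gen{u}$ and $t \in \gen{v}$ with
$\pi(s) = \pi(t) = d$, and define
\[
\mM = H_0 + K_0, \qquad \gamma_z = s^z t^{-z} \in \mA \quad (z \in \Z).
\]

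\begin{lem}\label{lem:crit}
\begin{enumerate}[(i)]
\item $g \in HK$ if and only if $g \in \gamma_z + \mM$ for some $z \in \Z$.
\item $H \cap K \neq \{e\}$ if and only if $H_0 \cap K_0 \neq \{0\}$, or $d > 0$
and $\gamma_z \in \mM$ for some $z \geq 1$.
\end{enumerate}
\end{lem}
\begin{proof}
For $x \in H$ and $y \in K$, we have $x y^{-1} \in \mA$ exactly when
$\pi(x) = \pi(y)$. This means that $x = a s^z$ and $y = b t^z$ for some
$a \in H_0$, $b \in K_0$ and $z \in \Z$, and then
$x y^{-1} = a - b + \gamma_z$. This proves (i). It also shows that $H \cap K$
contains an element $x$ with $\pi(x) = zd$ if and only if $\gamma_z \in \mM$.
Now (ii) follows, because a subgroup is non-trivial exactly when it meets $\mA$
non-trivially or contains an element $x$ with $\pi(x) > 0$.
\end{proof}

\subsection{Case 1: $d = 0$}

Here $p = 0$ or $q = 0$, and every $\gamma_z$ is zero. By Lemma~\ref{lem:crit},
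we must decide whether $g \in H_0 + K_0$ and whether $H_0 \cap K_0 = \{0\}$. Put
$Y = X^{\max(p, q, 1)}$. Lemma~\ref{lem:struct} gives each of $H_0$ and $K_0$
either as a group or as a $\Z[Y^{\pm}]$-module, so Lemma~\ref{lem:sum} answers
both questions.

\subsection{Case 2: $d > 0$}

Put $Y = X^d$. As $p$ and $q$ divide $d$, we can compute finite generating sets
of $H_0$, $K_0$ and $\mM$ over $\Z[Y^{\pm}]$. Adjoin to $\mA/\mM$ a new generator
$\eps$ subject to $Y \eps = \eps + \gamma_1$. This gives the finitely presented
$\Z[Y^{\pm}]$-module
\[
\mB = \bigl(\mA/\mM \oplus \Z[Y^{\pm}]\, \eps\bigr) \big/ \,
\Z[Y^{\pm}] \bigl((Y-1)\eps - \gamma_1\bigr).
\]

\begin{lem}\label{lem:lin}
For $c \in \mA$ and $z \in \Z$, we have $c \in \gamma_z + \mM$ if and only if
$Y^z \eps = \eps + c$ in $\mB$.
\end{lem}
\begin{proof}
For all $z \in \Z$ we have
$\gamma_{z+1} = (s \gamma_z s^{-1})(s t^{-1}) = Y \gamma_z + \gamma_1$, so
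$Y(\eps + \gamma_z) = \eps + \gamma_{z+1}$ in $\mB$. Since $\gamma_0 = 0$ and $Y$
is invertible, $Y^z \eps = \eps + \gamma_z$. It remains to note that $\mA/\mM$
embeds in $\mB$: for $f \neq 0$, the $\eps$-coordinate $f \cdot (Y-1)$ of
$f \cdot ((Y-1)\eps - \gamma_1)$ is non-zero.
\end{proof}

\begin{prop}\label{prop:red}
Subgroup Intersection and Coset Intersection reduce to Module Orbit.
\end{prop}
\begin{proof}
Case 1 was decided directly. In Case 2, Lemmas~\ref{lem:crit} and~\ref{lem:lin}
give the following, where Module Orbit is taken in $\mB$ with the variable $Y$.
\begin{itemize}
\item $H \cap K \neq \{e\}$ if and only if $H_0 \cap K_0 \neq \{0\}$ or
$(\eps, \eps)$ is a positive instance.
\item $g \in HK$ if and only if $g \in \mM$, or one of $(\eps, \eps + g)$ and
$(\eps + g, \eps)$ is a positive instance. These alternatives correspond to
$z = 0$, $z > 0$ and $z < 0$.
\end{itemize}
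The conditions $H_0 \cap K_0 \neq \{0\}$ and $g \in \mM$ are decided by
Lemma~\ref{lem:sum}.
\end{proof}

\begin{rmk}
In~\cite[Section~4.3]{Dong23}, the condition $\gamma_z \in \mM$ is multiplied by
$Y - 1$ and becomes $(Y^z - 1)\gamma_1 \in (Y-1)\mM$. This can lose information
when $Y - 1$ is not injective on $\mA$. For $\mA = R/(X-1)$, $H = \gen{(1,1)}$
and $K = \gen{(0,1)}$, the second condition holds for every $z$, although
$H \cap K$ is trivial. Adjoining $\eps$ avoids this difficulty.
\end{rmk}

\section{Deciding Module Orbit}\label{sec:orbit}

Let $a, b \in \mB = R^D/N$, and write $a_j = X^j a$. Fix a window $W = W_L$ that
contains the generators of $N$ and representatives of $a$ and $b$. Its image
$V \cong W/(N \cap W)$ in $\mB$ is a finitely generated abelian group containing
$a$ and $b$. We compute $V$ and its rank $r$ by Lemma~\ref{lem:sat}. By
Lemma~\ref{lem:sum} we can test whether $a_j \in V$, and if so we can search for
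a representative of $a_j$ in $W$.

\subsection{Leaving the window}

\begin{lem}\label{lem:return}
If $0 \leq j \leq z$ and $a_z \in V$, then $a_j \in V$.
\end{lem}
\begin{proof}
Let $w, w' \in W$ represent $a$ and $a_z$. Since $N$ is generated by elements of
$W$, there is a finite sum $X^z w - w' = \sum_{i \in \Z} X^i n_i$ with
$n_i \in N \cap W$. Cut it at $m = z - j$:
\[
y := X^z w - \sum_{i \geq m} X^i n_i = w' + \sum_{i < m} X^i n_i.
\]
As $0 \leq m \leq z$, the first expression involves only degrees at least
$m - L$, and the second only degrees at most $m + L$. So $X^{-m} y$ lies in $W$,
and it represents $X^{z-m} a = a_j$.
\end{proof}

\subsection{Growth inside the window}

For $x \in \mB$, let $\bar{x}$ be its image in $\mB \otimes_{\Z} \C$. As $\C$ is
flat over $\Z$, this space contains $V \otimes_{\Z} \C$. We identify
$V \otimes_{\Z} \C$ with $\C^r$ using a basis of $V$ modulo torsion. Then
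$x \mapsto \bar{x}$ maps $V$ onto $\Z^r$ with finite kernel.

\begin{lem}\label{lem:norm}
Suppose $a_0, \ldots, a_r \in V$. Then $\bar{a}_j \in \C^r$ for all $j \geq 0$,
and one can construct a seminorm on $\C^r$, with computable algebraic values on
$\Z^r$, such that
\begin{enumerate}[(i)]
\item the sequence $(\|\bar{a}_j\|)_{j \geq 0}$ is non-decreasing;
\item if this sequence is bounded, then $(\bar{a}_j)_{j \geq 0}$ is bounded in
$\C^r$.
\end{enumerate}
\end{lem}
\begin{proof}
Find the least $n \leq r$ such that $\bar{a}_0, \ldots, \bar{a}_n \in \Z^r$ are
linearly dependent. The dependence gives a monic $\mu \in \Q[X]$ of degree $n$
with $\mu(X) \bar{a}_0 = 0$. Since $X$ acts invertibly, minimality of $n$ forces
$\mu(0) \neq 0$. Multiplying the relation by powers of $X$ shows that the whole
sequence $(\bar{a}_j)_{j \geq 0}$ satisfies the recurrence with characteristic
polynomial $\mu$, and hence stays in $\C^r$. By (F3), there are
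$v_1, \ldots, v_n \in \C^r$ with
\begin{equation}\label{eq:closed}
\bar{a}_j = \sum_{i=1}^{n} j^{k_i} \lambda_i^j \, v_i \qquad (j \geq 0).
\end{equation}
The equations for $j < n$ determine the $v_i$, so their entries are computable
algebraic numbers. The $v_i$ are linearly independent, because their span
contains the independent vectors $\bar{a}_0, \ldots, \bar{a}_{n-1}$. Complete
them to a basis of $\C^r$ with standard basis vectors. Let $\ell_i(x)$ be the
coordinate of $x$ along $v_i$, and define
\[
\|x\| = \max \{\, |\ell_i(x)| \;:\; 1 \leq i \leq n, \ |\lambda_i| \geq 1 \,\},
\qquad \text{where } \max \emptyset = 0.
\]
By~\eqref{eq:closed}, $|\ell_i(\bar{a}_j)| = j^{k_i} |\lambda_i|^j$. This is
non-decreasing in $j$ when $|\lambda_i| \geq 1$, which gives (i). It tends to
zero when $|\lambda_i| < 1$, which gives (ii).
\end{proof}

\subsection{The algorithm}

\begin{prop}\label{prop:orbit}
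Module Orbit is decidable.
\end{prop}
\begin{proof}
For $j = 1, 2, \ldots$, perform the following tests in order.
\begin{enumerate}[1.]
\item If $a_j = b$, return \textbf{True}.
\item If $a_j = a$ or $a_j \notin V$, return \textbf{False}.
\item If $j \geq r$ and $\|\bar{a}_j\| > \|\bar{b}\|$, return \textbf{False}.
\end{enumerate}
When the third test is reached with $j \geq r$, we have $a_0, \ldots, a_r \in V$,
so the seminorm of Lemma~\ref{lem:norm} is available.

Suppose the answer is \textbf{False} at step $j$. Then $b$ is not among
$a_1, \ldots, a_j$. If $a_j = a$, all later terms repeat these. If
$a_j \notin V$, all later terms lie outside $V$ by Lemma~\ref{lem:return},
whereas $b \in V$. If $\|\bar{a}_j\| > \|\bar{b}\|$, the same inequality holds
for all later terms by Lemma~\ref{lem:norm}(i). So the answer is correct.

Suppose the loop never stops. Then every $a_j$ lies in $V$, and
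$\|\bar{a}_j\| \leq \|\bar{b}\|$ for all $j \geq r$. By Lemma~\ref{lem:norm}(ii),
the $\bar{a}_j$ form a bounded subset of $\Z^r$. As $V \to \Z^r$ has finite
kernel, the $a_j$ take finitely many values. Thus $a_i = a_j$ for some $i < j$,
so $a_{j-i} = a$. The loop would then have stopped by step $j - i$, a
contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPR}
S.~Basu, R.~Pollack and M.-F. Roy.
\emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.

\bibitem{BCM}
G.~Baumslag, F.~B. Cannonito and C.~F. Miller~III.
Computable algebra and group embeddings.
\emph{Journal of Algebra}, 69(1):186--212, 1981.

\bibitem{BMO}
G.~Baumslag, C.~F. Miller~III and G.~Ostheimer.
Subgroups of free metabelian groups.
\emph{Groups, Geometry, and Dynamics}, 4(4):657--679, 2010.

\bibitem{Bol}
J.~Boler.
Conjugacy in abelian-by-cyclic groups.
\emph{Proceedings of the American Mathematical Society}, 55(1):17--21, 1976.

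\bibitem{CCZ}
M.~Cadilhac, D.~Chistikov and G.~Zetzsche.
Rational subsets of Baumslag--Solitar groups.
In \emph{ICALP 2020}, LIPIcs 168, 116:1--116:16.

\bibitem{Coh}
H.~Cohen.
\emph{A Course in Computational Algebraic Number Theory}. Springer, 1993.

\bibitem{Dong23}
R.~Dong.
Subgroup and Coset Intersection in abelian-by-cyclic groups.
arXiv:2309.08811, 2023.

\bibitem{Dong24}
R.~Dong.
Linear equations with monomial constraints and decision problems in
abelian-by-cyclic groups. arXiv:2406.08480, 2024.

\bibitem{FOOPW}
N.~Fijalkow, P.~Ohlmann, J.~Ouaknine, A.~Pouly and J.~Worrell.
Complete semialgebraic invariant synthesis for the Kannan--Lipton Orbit Problem.
\emph{Theory of Computing Systems}, 63, 2019.

\bibitem{JYG}
R.-J. Jing, C.-M. Yuan and X.-S. Gao.
A polynomial-time algorithm to compute generalized Hermite normal form of
matrices over $\Z[x]$. arXiv:1601.01067, 2016.

\bibitem{KL}
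R.~Kannan and R.~J. Lipton.
Polynomial-time algorithm for the orbit problem.
\emph{Journal of the ACM}, 33(4):808--821, 1986.

\bibitem{KM}
I.~Kapovich and A.~Myasnikov.
Stallings foldings and subgroups of free groups.
\emph{Journal of Algebra}, 248(2):608--668, 2002.

\bibitem{LSZ}
M.~Lohrey, B.~Steinberg and G.~Zetzsche.
Rational subsets and submonoids of wreath products.
\emph{Information and Computation}, 243:191--204, 2015.

\bibitem{Mik}
K.~A. Mikhailova.
The occurrence problem for direct products of groups.
\emph{Matematicheskii Sbornik}, 112(2):241--251, 1966.

\bibitem{Nos}
G.~A. Noskov.
Conjugacy problem in metabelian groups.
\emph{Mathematical Notes}, 31:252--258, 1982.

\bibitem{Rom}
N.~S. Romanovskii.
Some algorithmic problems for solvable groups.
\emph{Algebra and Logic}, 13(1):13--16, 1974.

\bibitem{SW}
D.~S. Silver and S.~G. Williams.
On modules over Laurent polynomial rings. arXiv:1006.4153, 2010.

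\bibitem{Sta}
R.~P. Stanley.
\emph{Enumerative Combinatorics}, Volume~1. Second edition, Cambridge University
Press, 2012.

\bibitem{Sze}
G.~Szekeres.
A canonical basis for the ideals of a polynomial domain.
\emph{The American Mathematical Monthly}, 59(6):379--386, 1952.

\end{thebibliography}

\end{document}
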